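\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\xc}{\operatorname{xc}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\title{Optimal savings in the extension complexity\\of Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extension complexity of the $k$th Cartesian power of a polytope $P$ lies between $\xc(P)$ and $k\xc(P)$. Recent examples of Shitov and of Liu show that the upper bound can be strict. We prove that the lower bound is asymptotically attained: for every $k$ and every $\varepsilon>0$ there is a rational polytope $P$ with $\xc(P^k)\le(1+\varepsilon)\xc(P)$. The number of copies may even be a fixed positive power of $\xc(P)$. It follows that the infimum of $\xc(U\times V)/(\xc(U)+\xc(V))$ is $1/2$, also under the restriction $U=V$. The previous upper bound was $79/80$, and the result answers two questions of Liu. The construction places independent random hypergraphs on one set of generators. All copies can share these generators, while a covering argument shows that a single copy needs almost as many.
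\end{abstract}

\section{Introduction}

An extended formulation of a polytope $P$ is a system of linear equations and inequalities whose solution set projects onto $P$. The least number of inequalities in such a system is the \emph{extension complexity} $\xc(P)$. A product projects onto its factors, and it can be described one factor at a time. Therefore
\begin{equation}\label{eq:trivial}
 \max\{\xc(U),\xc(V)\}\le\xc(U\times V)\le\xc(U)+\xc(V).
\end{equation}

Grande, Padrol and Sanyal \cite{gps} conjectured that the second inequality is always an equality and proved this when a factor is a simplex. Tiwary, Weltge and Zenklusen \cite{twz} extended their result to pyramids. The conjecture was disproved in November 2026 in a manuscript released by Shitov \cite{shitov}, which we know through the account in \cite{liu}. It gives a polytope $H$ with $\xc(H)=92$ and $\xc(H^2)\le183$. Independently, Liu \cite{liu} found a polytope of extension complexity $40$ whose square has extension complexity $79$. Liu also proved that a square can save arbitrarily many inequalities, and that products of two different polytopes of growing complexity can save a small fixed fraction.

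Can a large fraction be saved? Liu asks whether squares of growing complexity can save any fixed fraction, and asks for the infimum of $\xc(U\times V)/(\xc(U)+\xc(V))$, which \cite{liu} places between $1/2$ and $79/80$. We show that any number of copies of a suitable polytope cost essentially as much as one.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ and every $\varepsilon>0$ there is a rational polytope $P$ of positive dimension with
\[
 \xc(P^k)\le(1+\varepsilon)\xc(P).
\]
More precisely, there are an absolute constant $c>0$ and rational polytopes $P$ of arbitrarily large extension complexity $r$ such that
\[
 \xc(P^k)\le r+r^{1-c}\qquad\text{for all }1\le k\le r^c .
\]
\end{theorem}

By~\eqref{eq:trivial}, the factor $1+\varepsilon$ is best possible. The theorem also determines the whole range of ratios, which settles both questions.

\begin{corollary}\label{cor:range}
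For every $k\ge2$, the ratios $\xc(P^k)/(k\xc(P))$ of positive-dimensional polytopes form a dense subset of $[1/k,1]$. In particular,
\[
 \inf_{U,V}\frac{\xc(U\times V)}{\xc(U)+\xc(V)}=\inf_P\frac{\xc(P\times P)}{2\xc(P)}=\frac12 .
\]
\end{corollary}

Our polytope lies in a nonnegative orthant, whose coordinates we call rows. We look for few nonnegative vectors, called generators, whose cone contains it. A generator is available at a point only if it vanishes on all rows where the point does. To serve $s$ copies, we give every row $s$ random subsets of an $n$-element set $\Omega$, called its edges, one of each type $i\in[s]$. An element $g\in\Omega$ defines one generator for the product: on the $i$th copy it is the indicator of the rows whose edge of type $i$ contains $g$. We restrict the sets of rows that can vanish together, so that the zeros of one copy disable only a small part of any edge used by another copy. A common generator is then available whenever one is needed. In this respect we follow \cite{shitov,liu}, where the saving comes from a label that both factors can use.

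Two further steps are required. First, the freedom that lets different copies share generators might also let different parts of one copy share them. We exclude this by showing that such sharing would align many pairs of edges, which random edges do not permit. Second, the construction has to be realized by a polytope with only $o(n/s)$ further inequalities per copy. The facet wedges of \cite{liu} preserve the number of inequalities saved but not the ratio, so we use a different realization.

Theorem~\ref{thm:main} is a polyhedral analogue of Uhlig's mass production theorem \cite{uhlig}, by which many evaluations of a hard Boolean function cost asymptotically as much as one. We do not use Uhlig's method. Our proof borrows Bassalygo's argument for cover-free families \cite{dr}, the table lookup of Hrube\v s and Talebanfard \cite{ht}, and an idea from the factorizations of Kwan, Sauermann and Zhao \cite{ksz}. We indicate each of these where it is used.

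Section~\ref{sec:edges} constructs the edges, and Section~\ref{sec:lower} proves the combinatorial lower bound. Section~\ref{sec:polytope} builds the polytope and proves Theorem~\ref{thm:main}. Section~\ref{sec:discussion} derives Corollary~\ref{cor:range} and other consequences and lists the questions that remain.

\section{Random edges on a common ground set}\label{sec:edges}

Throughout, $s$ is a sufficiently large integer, and
\[
 t=s^8,\quad q=s^{11},\quad \kappa=s^{300},\quad m=s^{330},\quad n=s^{10000},\quad N=n/s^{30}.
\]
The exponents are not optimized. The set of \emph{rows} is $E=[m]\times[N]$, so that $|E|=\kappa n$. The row $(f,v)$ has \emph{label} $v$ and lies in the \emph{block} $E_f=\{f\}\times[N]$. The elements of $\Omega=[n]$ are called \emph{points}, and we divide $\Omega$ into $q$ parts of equal size.

For each $i\in[s]$ and $p\in E$ we will choose an \emph{edge} $e_i(p)\subset\Omega$ of \emph{type} $i$, consisting of one point from each part. Edges with different indices $(i,p)$ are regarded as different. The row $p$ \emph{contains} the pair $(i,g)\in[s]\times\Omega$ if $g\in e_i(p)$.

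Let $\Gamma$ be a simple graph on $\Omega$ and let $B\subset\Omega$. Two different edges $e,e'$ are \emph{linked} if there are distinct $g_1,g_2\in e$ and distinct $g_1',g_2'\in e'$ such that $g_j$ is adjacent to $g_j'$ for $j=1,2$. An edge is \emph{good} if it has at least $q/(4s)$ points in $B$, contains no two adjacent points, and is linked to no other edge. A row is \emph{good} if its $s$ edges are good.

\begin{lemma}\label{lem:random}
The edges can be chosen with the following properties.
\begin{enumerate}
\item[(a)] Every pair $(i,g)$ is contained in at most $2\kappa q$ rows.
\item[(b)] Two different edges share at most two points, and at most two rows contain two given distinct pairs.
\item[(c)] For every block $E_f$ and every edge $e$, at most $t$ points of $e$ lie in edges other than $e$ that belong to rows of $E_f$.
\item[(d)] For every graph $\Gamma$ of maximum degree at most $\Delta=2s^{81}$ and every $B\subset\Omega$ with $|B|\ge n/(2s)$, at least half of the rows are good.
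\end{enumerate}
\end{lemma}

\begin{proof}
We choose all points of all edges independently and uniformly from their parts, and we show that each property fails with probability $o(1)$ as $s\to\infty$. Note that $n$ is polynomial in $s$.

The number of rows containing a given pair is binomial with mean $\kappa q$, so (a) follows from Chernoff's bound. The expected numbers of violations of the two statements in (b) are at most
\[
 (s\kappa n)^2q^3(q/n)^3=o(1)\qquad\text{and}\qquad(sn)^2(\kappa n)^3(q/n)^6=o(1).
\]
For (c), condition on all edges except $e$. The other edges of the block cover at most $sN$ points in each part. Hence $t$ points of $e$ are covered with probability at most $(q\cdot sNq/n)^t=s^{-7t}$, and a union bound applies.

For (d), fix $\Gamma$ and $B$. By Chernoff's bound, the expected number of edges with fewer than $q/(4s)$ points in $B$ is at most $s\kappa n\exp(-q/(16s))$. The expected number of edges containing two adjacent points is at most $s\kappa q^2\Delta$. The points of an edge have at most $q\Delta$ neighbors in total, so the expected number of linked pairs is at most $(s\kappa n)^2(q\Delta)^2(q/n)^2=4s^{808}$. All three expectations are less than $n$.

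Put $y=s^{83}n$. Events concerning disjoint sets of edges are independent. Thus the probability of finding $y$ edges of the first kind, or $y$ edges of the second kind, or $y$ pairwise disjoint linked pairs is at most $3n^y/y!\le3\exp(-y)$. There are at most $(n+1)^{\Delta n}2^n\le\exp(s^{82}n)$ choices of $(\Gamma,B)$. With probability $1-o(1)$, therefore, none of these three events occurs for any choice.

Assume this and (b). Two distinct points lie in at most $2s$ common edges, so an edge is linked to at most $s(q\Delta)^2=4s^{185}$ others. Every linked pair meets a fixed maximal family of disjoint linked pairs. Hence the number of edges that are not good is at most
\[
 2y+2y(1+4s^{185})\le12s^{268}n<\kappa n/2 .\qedhere
\]
\end{proof}

We fix such a system of edges. For $K\subset E$ let $T_i(K)=\bigcup_{p\in K}e_i(p)$. We call $K$ \emph{$f$-admissible} if it avoids $E_f$, has at most one row in each other block, and satisfies
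\begin{equation}\label{eq:adm}
 |e_i(p)\setminus T_i(K)|\ge2st\quad(p\in E_f),\qquad
 |e_j(p)\cap T_i(K)|\le t\quad(p\in E,\ j\ne i)
\end{equation}
for every $i\in[s]$. The empty set is $f$-admissible. The next lemma is the source of the saving.

\begin{lemma}\label{lem:private}
For each $i\in[s]$ let $K_i$ be $f_i$-admissible, and call the edges $e_i(p)$ with $p\in E_{f_i}\cup K_i$ active. Then every edge $e_i(p)$ with $p\in E_{f_i}$ has a point that lies in no other active edge.
\end{lemma}

\begin{proof}
At least $2st$ points of $e_i(p)$ lie outside $T_i(K_i)$. By~\eqref{eq:adm}, each of the $s-1$ sets $T_j(K_j)$ with $j\ne i$ contains at most $t$ of them. By Lemma~\ref{lem:random}(c), the other edges of each of the blocks $E_{f_1},\dots,E_{f_s}$ contain at most $t$ of them. This excludes at most $(2s-1)t$ points.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

A \emph{pattern} is a triple $(f,A,K)$ in which $A\subset[N]$ has at most $2\sqrt n$ elements and $K$ is $f$-admissible. Its \emph{zero set} is $(\{f\}\times A)\cup K$. A family $\U$ of subsets of $E$ is \emph{separating} if, for every pattern $(f,A,K)$ and every $v\notin A$, some member of $\U$ contains $(f,v)$ and avoids the zero set. In Section~\ref{sec:polytope}, the supports of the generators will form such a family.

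\begin{proposition}\label{prop:lower}
Every separating family has more than $(1-1/s)n$ members.
\end{proposition}

\begin{proof}
Suppose that $\U$ is separating and $|\U|\le(1-1/s)n$. In four claims we find a row $p=(f,v)$ and a pattern $(f,A,K)$ with $v\notin A$ whose zero set meets every member containing $p$. The first claim is Bassalygo's argument \cite{dr}.

\medskip\noindent\textbf{Claim 1.} \emph{For all but at most $m\sqrt n$ rows $p=(f,v)$ there is a set $A\subset[N]\setminus\{v\}$ with $|A|\le2\sqrt n$ such that $\{f\}\times A$ meets every member that contains $p$ and a second row of $E_f$.}

Fix $f$ and start with $A_f=\emptyset$. As long as some row of $E_f$ lies in at least $\sqrt n$ members that avoid $\{f\}\times A_f$, add its label to $A_f$. This stops after at most $\sqrt n$ steps. If $v\notin A_f$, then fewer than $\sqrt n$ members contain $(f,v)$ and avoid $\{f\}\times A_f$. For each of them that has a second row in $E_f$, we add the label of one such row. The resulting set $A$ proves the claim.

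\smallskip
We now replace each member $U$ by the set of those of its rows that share their block with no other row of $U$. From here on every member has at most one row in each block. It suffices to find a row $p=(f,v)$ that is not exceptional in Claim~1 and an $f$-admissible set meeting every new member that contains $p$.

Call $U$ \emph{small} if $|U|<\kappa s^{16}$ and \emph{large} otherwise. Put $\theta=\kappa/s^{12}$. A pair $(i,g)$ is \emph{heavy} in a small member $U$ if at least $\theta$ rows of $U$ contain it. Every row contains $sq$ pairs, so $U$ has at most $sq|U|/\theta\le s^{40}$ heavy pairs. Let $H(U)$ be the set of points occurring in these pairs, and let $U^-$ be the set of rows of $U$ that contain no heavy pair.

Let $\Omega_0$ consist of the points that lie in $H(U)$ for at most $2s^{41}$ small members $U$. Then $|\Omega\setminus\Omega_0|\le n/(2s)$. Join two distinct points of $\Omega_0$ if they lie in a common set $H(U)$. The resulting graph $\Gamma$ has maximum degree at most $2s^{81}$. Let $B$ be the set of points $g\in\Omega_0$ for which no small member satisfies $H(U)\cap\Omega_0=\{g\}$. Each member excludes at most one point, so
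\[
 |B|\ge n-\frac n{2s}-\Bigl(1-\frac1s\Bigr)n=\frac n{2s}.
\]
Thus Lemma~\ref{lem:random}(d) applies to $\Gamma$ and $B$. The weights
\[
 w(p)=\sum_{U:\ p\in U}\frac1{|U|}+\sum_{U\text{ small}:\ p\in U^-}\frac1{|U^-|}
\]
have sum at most $2n$, so at most a quarter of the rows have $w(p)>8/\kappa$. Since $m\sqrt n<|E|/4$, we can fix a good row $p=(f,v)$ with $w(p)\le8/\kappa$ that is not exceptional in Claim~1.

At most $\kappa s^{16}w(p)\le8s^{16}$ small members contain $p$. For each small $U$ with $p\in U\setminus U^-$, we choose a heavy pair of $U$ contained in $p$ and call it the \emph{anchor} of $U$. Let $R_i$ be the set of points $g\in e_i(p)\cap B$ for which $(i,g)$ is the anchor of at most $64s^6$ members.

\medskip\noindent\textbf{Claim 2.} \emph{We have $|R_i|\ge s^{10}/8$ for every $i$.}

The good edge $e_i(p)$ has at least $s^{10}/4$ points in $B$, and at most $8s^{16}/(64s^6)=s^{10}/8$ of them anchor too many members. This proves the claim.

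\smallskip
Next we give each anchored member $U$ a \emph{kernel}, which is again a heavy pair of $U$. Let $(j,g)$ be the anchor. If $g\notin R_j$, the kernel is the anchor itself. If $g\in R_j$, then $g\in B$, so $H(U)\cap\Omega_0$ contains a point $g'\ne g$. This point is adjacent to $g$, and we take a heavy pair of the form $(j',g')$ as the kernel. Let $Z_i$ be the set of points $g$ such that $(i,g)$ is a kernel.

\medskip\noindent\textbf{Claim 3.} \emph{For every $i$ we have $|R_i\cap Z_i|\le t/2$, and $|e\cap Z_i|\le t/2$ for every edge $e\ne e_i(p)$.}

For $g\in R_j$, let $S_j(g)$ be the set of points in the kernels of members with anchor $(j,g)$. It consists of at most $64s^6$ neighbors of $g$. Put $S_j=\bigcup_{g\in R_j}S_j(g)$, and attribute each point of $S_j$ to one $g$ whose set contains it. The edge $e_j(p)$ avoids $S_j$, because it contains no two adjacent points. Any other edge $e$ is not linked to $e_j(p)$, so all points of $e\cap S_j$ are attributed to the same $g$. Hence every edge has at most $64s^7$ points in $S_1\cup\dots\cup S_s$. Now
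\[
 Z_i\subset\bigl(e_i(p)\setminus R_i\bigr)\cup S_1\cup\dots\cup S_s,
\]
and an edge $e\ne e_i(p)$ has at most two points in $e_i(p)$. The claim follows from $2+64s^7\le t/2$.

\medskip\noindent\textbf{Claim 4.} \emph{Some $f$-admissible set meets every member that contains $p$.}

To each member $U\ni p$ we attach a \emph{pool} $U^\circ\subset U$. If $U$ is large, then $U^\circ=U$. If $U$ is small and $p\in U^-$, then $U^\circ=U^-$. If $U$ is anchored, then $U^\circ$ consists of the rows of $U$ that contain its kernel, and there are at least $\theta$ of these. Consequently
\begin{equation}\label{eq:pools}
 \sum_{U\ni p}\frac1{|U^\circ|}\le w(p)+\frac{8s^{16}}\theta<\frac1s .
\end{equation}
For $p'\notin E_f$, let $\pi(p')$ be the maximum of $s/|U^\circ|$ over the pools containing $p'$, or zero if there are none. A pool has at most one row in each block, so by~\eqref{eq:pools} the values of $\pi$ on any block sum to less than one. Independently in each block other than $E_f$, we select at most one row, taking $p'$ with probability $\pi(p')$. Let $K$ be the set of selected rows.

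Every pool has at least two rows by~\eqref{eq:pools}, and at most one of them lies in $E_f$. Hence $K$ misses a given pool with probability at most
\[
 \exp\bigl(-s(|U^\circ|-1)/|U^\circ|\bigr)\le\exp(-s/2).
\]

To check admissibility, fix $i$ and a point $g\notin Z_i$, and consider the rows containing $(i,g)$. There are at most $2\kappa q$ of them in total. A pool of the form $U^-$ has fewer than $\theta$ of them. The pool of an anchored member has at most two of them by Lemma~\ref{lem:random}(b), since $(i,g)$ is not its kernel. Treating the three kinds of pools separately gives
\[
 \sum_{p'\notin E_f:\ g\in e_i(p')}\pi(p')
 \le2\kappa q\,\frac{s}{\kappa s^{16}}+\theta s\,w(p)+8s^{16}\,\frac{2s}\theta\le3s^{-4}.
\]
Let $e$ be an edge that has type different from $i$ or belongs to a row of $E_f$. Then $e\ne e_i(p')$ for all $p'\in K$, and so
\[
 X_{i,e}=\sum_{p'\in K}\bigl|(e\setminus Z_i)\cap e_i(p')\bigr|
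\]
is a sum of independent variables with values in $[0,2]$, one for each block. Its mean is at most $3s^{-4}q=3s^7$. A sum of independent variables in $[0,1]$ with mean $\mu$ reaches a level $a\ge6\mu$ with probability at most $2^{-a}$. Thus $X_{i,e}\ge t/2$ has probability at most $2^{-t/4}$.

Since $n\exp(-s/2)+s^2\kappa n2^{-t/4}<1$, some outcome $K$ meets all pools and has $X_{i,e}<t/2$ for all these $i$ and $e$. By Claim~3, the set $T_i(K)$ then has at most $t$ points in each such edge $e\ne e_i(p)$, and at most $t$ points in $R_i$. Both $q-t$ and $s^{10}/8-t$ exceed $2st$, so Claim~2 gives~\eqref{eq:adm}. This proves Claim~4.

\smallskip
The set $A$ of Claim~1 and the set $K$ of Claim~4 form a pattern that contradicts the separating property at $p$.
\end{proof}

\section{The polytope}\label{sec:polytope}

We put $N_1=n^{1/4}$ and $N_2=N/N_1\le n^{3/4}$, and we fix a bijection between the labels $v\in[N]$ and the pairs $(a,b)\in[N_1]\times[N_2]$. A function of the label is \emph{additive} if it has the form $\varphi(a)+\psi(b)$. If such a function is nonnegative, we can take $\varphi,\psi\ge0$ by moving a constant from one term to the other. All norms are maximum norms.

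\subsection{Encoding the admissible sets}
There are more rows than shared generators, so we cannot afford an inequality for each row or each edge. Instead we read the edges from tables, using the device of Hrube\v s and Talebanfard \cite{ht}.

\begin{lemma}\label{lem:encode}
There are a number $\gamma>0$ and a rational polytope $\Pi\subset\R^E_{\ge0}$ with $\xc(\Pi)\le s^{700}n^{3/4}$, whose elements are additive on every block, such that:
\begin{enumerate}
\item[(i)] for every $f$ and every $f$-admissible $K$, some $d\in\Pi$ vanishes on $E_f\cup K$;
\item[(ii)] for every $d\in\Pi$ there are $f$ and an $f$-admissible $K$ with $d\ge\gamma$ outside $E_f\cup K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first fix $f$ and construct a polytope $\Pi_f$. All auxiliary variables range over $[0,1]$.

\emph{Step 1: selected rows and lookups.} For each $u\in[m]\setminus\{f\}$ we take variables $\alpha_{u,a}$ and $\beta_{u,b}$ with $\sum_a\alpha_{u,a}\le1$ and $\sum_b\beta_{u,b}\le1$. We set $d(u,a,b)=2-\alpha_{u,a}-\beta_{u,b}$, and $d=0$ on $E_f$. A row outside $E_f$ is \emph{selected} if $d$ vanishes there. Each block has at most one selected row.

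A \emph{lookup} of a function $\phi\colon E_u\to[0,1]$ is a variable $y$ subject to
\[
 \Bigl|y-\sum_b\phi(u,a,b)\beta_{u,b}\Bigr|\le1-\alpha_{u,a}\qquad(a\in[N_1]).
\]
If a row $p\in E_u$ is selected, these constraints are equivalent to $y=\phi(p)$. If $\alpha_u=0$, they are vacuous.

\emph{Step 2: capacities.} Define the $i$-capacity of an edge to be $t$ if its type is not $i$, to be $q-2st$ if it has type $i$ and belongs to a row of $E_f$, and to be $q$ otherwise. Then~\eqref{eq:adm} says that no edge has more points in $T_i(K)$ than its $i$-capacity.

By Lemma~\ref{lem:random}(a), at most $J=2s\kappa q^2$ edges meet $e_i(p)$. We list them as $e_{i,1}(p),\dots,e_{i,J}(p)$, with repetitions if necessary and with $e_{i,1}(p)=e_i(p)$. We encode points by $h=\lceil\log_2n\rceil\le s$ binary digits. For $u\ne f$, $i\in[s]$, $j\in[J]$ and $\nu\in[q]$, let $y^{u,i,j,\nu}\in[0,1]^h$ consist of lookups of the digits of the point of $e_{i,j}(p)$ in the $\nu$th part, as functions of $p\in E_u$. Let $\chi^{u,i,j}$ be a lookup of the $i$-capacity of $e_{i,j}(p)$ divided by $q$. With new variables $z^{u,i,j,\nu}$ we impose
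\begin{gather}
 z^{u,i,j,\nu}\ge\sum_{l=1}^h\bigl|y_l^{u,i,j,\nu}+y_l^{u',i,1,\nu}-1\bigr|-(h-1)\qquad\text{for all }u'\ne f,\label{eq:compare}\\
 \sum_{\nu=1}^q z^{u,i,j,\nu}\le q\chi^{u,i,j}.\label{eq:capacity}
\end{gather}
Let $\Pi_f$ be the set of vectors $d$ that extend to a solution.

If $E_u$ and $E_{u'}$ both have a selected row, the right side of~\eqref{eq:compare} equals one when the two encoded points coincide and is at most zero otherwise. Let $K$ be the set of selected rows of a solution. By~\eqref{eq:capacity}, every edge that meets $T_i(K)$ respects its $i$-capacity. Hence $K$ is $f$-admissible.

Conversely, let $K$ be $f$-admissible. In a block with a row of $K$, we select that row and let each $z$ indicate whether the corresponding point lies in $T_i(K)$. In the other blocks we set $\alpha$, $\beta$ and $z$ to zero and all lookups to $1/2$. Whenever such a block occurs in~\eqref{eq:compare}, the right side is at most $h/2-(h-1)\le0$. So we have a solution, and its vector $d$ vanishes on $E_f\cup K$.

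\emph{Step 3: the convex hull.} Let $K\subset E\setminus E_f$ be a set that is not $f$-admissible. Subsets of admissible sets are admissible, so no $d\in\Pi_f$ vanishes on $K$. By compactness, $\max_{p\in K}d(p)$ has a positive minimum on $\Pi_f$. Let $\gamma_0$ be the least of these minima over all $f$ and $K$. For every $d\in\Pi_f$, the set $\{p\notin E_f:d(p)<\gamma_0\}$ is then $f$-admissible.

Let $\Pi$ be the convex hull of $\Pi_1,\dots,\Pi_m$. Property~(i) holds by Step~2. Every $d\in\Pi$ dominates $d'/m$ for some $f$ and some $d'\in\Pi_f$, which gives (ii) with $\gamma=\gamma_0/m$.

The lookups for $\Pi_f$ take $O(msJqhN_1)=O(s^{666}n^{1/4})$ inequalities. With one new variable for each absolute value, \eqref{eq:compare} and~\eqref{eq:capacity} take $O(m^2sJqh)=O(s^{996})$. The variables $\alpha,\beta$ take $O(mn^{3/4})$, which dominates both. By Balas' theorem \cite{balas}, the convex hull of polytopes $\Pi_f$ has extension complexity at most $\sum_f(\xc(\Pi_f)+1)$. Hence $\xc(\Pi)=O(s^{660}n^{3/4})$.
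\end{proof}

\subsection{Generators for one block}
A shared generator that is used at one row also contributes to many others. The next lemma lets us correct these contributions in a block while keeping the value at one prescribed row. As in the factorizations of \cite{ksz}, we compare a function with its values on a reference slice.

\begin{lemma}\label{lem:block}
Let $V$ be a linear space of functions on $[N]$, and let $V^+$ be its sum with the space of additive functions. There are a constant $M_0$ and a set $\G$ of at most $N_1+N_2+2N_1\dim V$ nonnegative functions with the following properties. Every nonnegative additive function lies in $\cone\G$. For every $\rho\in V^+$ and every label $v_0$ there is an additive function $\tilde\rho$ with
\[
 \rho-\tilde\rho\in\cone\G,\qquad\tilde\rho(v_0)=\rho(v_0),\qquad\|\tilde\rho\|\le M_0\|\rho\| .
\]
\end{lemma}

\begin{proof}
Choose a basis $(\phi_j)$ of $V$ with $\|\phi_j\|\le1/2$. Let $\G$ consist of the indicators $\one[a=a']$ and $\one[b=b']$, which generate the nonnegative additive functions, and the nonnegative functions
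\[
 \one[a\ne a']\pm\bigl(\phi_j(a,b)-\phi_j(a',b)\bigr)\qquad(a'\in[N_1]).
\]
Write $\rho=\sum_j\eta_j\phi_j+\psi$ with $\psi$ additive, in such a way that the $\eta_j$ and $\psi$ depend linearly on $\rho$. For $v_0=(a_0,b_0)$ put
\[
 \tilde\rho(a,b)=\psi(a,b)+\sum_j\eta_j\phi_j(a_0,b)-\one[a\ne a_0]\sum_j|\eta_j| .
\]
Then $\rho-\tilde\rho$ is a combination, with coefficients $|\eta_j|$, of generators with $a'=a_0$, and these vanish at $v_0$. The norm bound follows from the linear dependence on $\rho$.
\end{proof}

\subsection{The polytope \texorpdfstring{$P$}{P} and its lower bound}
Let $W\subset\R^E$ be the space of functions that are, on each block, polynomials of degree at most $4\sqrt n$ in the label $v$. Fix a rational simplex $\Xi\subset W$ that contains a neighborhood of the origin in $W$ and satisfies $\|\xi\|\le1$ for $\xi\in\Xi$. Put
\[
 C=\Bigl\{c\in[0,1]^N:\sum_v(1-c_v)\le3\sqrt n\Bigr\}.
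\]
For a positive integer $L$, to be chosen last, let $\Lambda$ be the polytope of all vectors
\begin{equation}\label{eq:point}
 x(f,v)=L\,d(f,v)+L\,c_v+\xi(f,v)\qquad(d\in\Pi,\ c\in C,\ \xi\in\Xi).
\end{equation}
Our rational polytope is
\[
 P=\Lambda\cap\R^E_{\ge0}.
\]

\begin{proposition}\label{prop:one}
For every $L$ we have $\xc(P)>(1-1/s)n$.
\end{proposition}

\begin{proof}
Let $(f,A,K)$ be a pattern. Choose $d\in\Pi$ vanishing on $E_f\cup K$. Let $c$ be zero on $A$ and on the labels of the rows of $K$, and one elsewhere. Then $c\in C$, because $2\sqrt n+m\le3\sqrt n$. Let $\xi$ be a small positive multiple of $\prod_{v'\in A}(v-v')^2$ on $E_f$, and zero on the other blocks. The vector~\eqref{eq:point} lies in $P$, vanishes on the zero set of the pattern, and is positive on the remaining rows of $E_f$. In particular, $P$ has positive dimension.

Put $r=\xc(P)$. By Yannakakis' theorem \cite{yannakakis}, the vectors of facet slacks of the points of $P$ lie in the cone of $r$ nonnegative vectors. Each coordinate $x(p)$ is nonnegative on $P$ and hence is a nonnegative combination of facet slacks. So $P$ itself lies in the cone of $r$ nonnegative vectors in $\R^E$. If $x\in P$ and $x(p)>0$, then one of these vectors is positive at $p$ and vanishes wherever $x$ does. Their supports are therefore separating, and Proposition~\ref{prop:lower} applies.
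\end{proof}

\subsection{An extension of the \texorpdfstring{$s$}{s}th power}

\begin{proposition}\label{prop:many}
If $L$ is sufficiently large, then $\xc(P^s)\le(1+4s^{-29})n$.
\end{proposition}

\begin{proof}
Let $V$ be spanned by the polynomials of degree at most $4\sqrt n$ on $[N]$ and by the functions
\[
 v\longmapsto\sum_{g\in e_i(f,v)}\lambda(g),
\]
where $i\in[s]$, $f\in[m]$, and $\lambda$ is a polynomial of degree at most $16sq\sqrt n$ on $\Omega=[n]$. Then $\dim V\le s^{344}\sqrt n$. Lemma~\ref{lem:block} gives $M_0$ and a set $\G$ with $|\G|\le3s^{344}n^{3/4}$.

We consider the system in which $x^1,\dots,x^s\in\Lambda$ and
\begin{equation}\label{eq:system}
 x^i(f,v)=\sum_{g\in e_i(f,v)}\lambda(g)+\mu^i_v+\sum_{\phi\in\G}\omega^i_{f,\phi}\,\phi(v),
 \qquad\lambda,\mu,\omega\ge0 .
\end{equation}
Here $\lambda\in\R^\Omega$ is common to all copies. Since $\xc(\Lambda)\le\xc(\Pi)+(2N+1)+(\dim W+1)$, the number of inequalities is at most
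\[
 n+s\bigl(\xc(\Lambda)+N+m|\G|\bigr)\le n+s\bigl(3N+2s^{700}n^{3/4}\bigr)\le n+4sN=(1+4s^{-29})n .
\]
Every solution has $x^i\in\Lambda$ and $x^i\ge0$, so $x^i\in P$. It remains to solve~\eqref{eq:system} for given $x^1,\dots,x^s\in P$.

\emph{Step 1: truncation.} Write each $x^i$ as in~\eqref{eq:point}, with data $d^i,c^i,\xi^i$, and take $f_i$ and $K_i$ from Lemma~\ref{lem:encode}(ii). Let $A_i$ consist of the labels $v$ with $c^i_v<1/2$ and the labels of the rows of $K_i$. Then $|A_i|\le6\sqrt n+m\le7\sqrt n$.

On each block write $Ld^i=\varphi(a)+\psi(b)$ with $\varphi,\psi\ge0$, and put
\[
 \bar d^i=\min\{\varphi,1\}+\min\{\psi,1\},\qquad\bar c^i_v=\min\{Lc^i_v,1\},\qquad y^i=\bar d^i+\xi^i .
\]
Then $\|y^i\|\le3$, and $Ld^i-\bar d^i$ is nonnegative and additive on every block. Moreover,
\begin{equation}\label{eq:trunc}
 y^i(f,v)+\bar c^i_v\ge0\qquad\text{for all rows }(f,v).
\end{equation}
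Indeed, if one of the three minima equals one, this follows from $\|\xi^i\|\le1$. Otherwise the left side is $x^i(f,v)$.

\emph{Step 2: the shared coefficients.} For $i\in[s]$ and $v\in A_i$, Lemma~\ref{lem:private} gives a point $g_{i,v}\in e_i(f_i,v)$ that lies in no other active edge. Let $T$ be the union of the edges $e_i(p)$ with $i\in[s]$ and $p\in(\{f_i\}\times A_i)\cup K_i$. These edges are active, and $|T|\le8sq\sqrt n$. For $g\in T$, let $\ell_g$ be the polynomial of degree less than $|T|$ that is one at $g$ and zero on $T\setminus\{g\}$. We define
\[
 \lambda=\sum_{i=1}^s\sum_{v\in A_i}\bigl(y^i(f_i,v)+\bar c^i_v\bigr)\,\ell_{g_{i,v}}^2,
 \qquad G^i(p)=\sum_{g\in e_i(p)}\lambda(g).
\]
By~\eqref{eq:trunc} we have $\lambda\ge0$. Each $G^i$ restricts on every block to an element of $V$. The choice of the points $g_{i,v}$ gives
\begin{equation}\label{eq:G}
 G^i(f_i,v)=y^i(f_i,v)+\bar c^i_v\quad(v\in A_i),\qquad G^i(p)=0\quad(p\in K_i).
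\end{equation}
The coefficients in the definition of $\lambda$ are at most four, and there are finitely many sets $T$. Hence $\|G^i\|\le M$ for a constant $M$ that depends neither on $L$ nor on the given points. The constants $\gamma$ and $M_0$ are also independent of $L$, so we may require
\begin{equation}\label{eq:L}
 L\ge2M+6\qquad\text{and}\qquad L\gamma\ge2+M_0(2M+6).
\end{equation}

\emph{Step 3: the label coefficients.} We now fix $i$ and omit it as a superscript. Put
\[
 \sigma(v)=y(f_i,v)-G(f_i,v),\qquad\mu_v=Lc_v+\sigma(v).
\]
For $v\in A_i$ we have $\sigma(v)=-\bar c_v$ by~\eqref{eq:G}, so $\mu_v\ge0$. For $v\notin A_i$ we have $\mu_v\ge L/2-(M+3)\ge0$.

\emph{Step 4: the blocks.} On the block $E_f$, the part of $x$ that is still to be generated is
\begin{equation}\label{eq:rest}
 x(f,v)-G(f,v)-\mu_v=(Ld-\bar d)(f,v)+\rho_f(v),
\end{equation}
where $\rho_f=(y-G)(f,\cdot)-\sigma$. We have $\rho_f\in V^+$ and $\|\rho_f\|\le2M+6$. If $f=f_i$, then $\rho_f=0$, so~\eqref{eq:rest} is nonnegative and additive and lies in $\cone\G$.

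Suppose that $f\ne f_i$. If $K_i$ has a row in $E_f$, let $v_0$ be its label; otherwise let $v_0$ be arbitrary. Lemma~\ref{lem:block} gives an additive function $\tilde\rho_f$ with $\rho_f-\tilde\rho_f\in\cone\G$. It suffices to show that the additive function $(Ld-\bar d)(f,\cdot)+\tilde\rho_f$ is nonnegative. At a row outside $K_i$ it is at least $L\gamma-2-M_0(2M+6)\ge0$. If $(f,v_0)\in K_i$, then $v_0\in A_i$, and by~\eqref{eq:G} and~\eqref{eq:trunc} its value there is at least
\[
 \tilde\rho_f(v_0)=\rho_f(v_0)=y(f,v_0)+\bar c_{v_0}\ge0 .
\]
Thus~\eqref{eq:rest} lies in $\cone\G$ for every $f$, which provides the coefficients $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ as in~\eqref{eq:L} and put $r=\xc(P)$. For $k\le s$ the polytope $P^k$ is a projection of $P^s$, so Propositions~\ref{prop:one} and~\ref{prop:many} give
\[
 \xc(P^k)\le\xc(P^s)\le\frac{1+4s^{-29}}{1-1/s}\,r\le\Bigl(1+\frac2s\Bigr)r .
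\]
Letting $s$ grow proves the first assertion. We also have $n/2\le r\le2n$. For $c=1/20000$ this gives $r^c\le2\sqrt s\le s/2$. Hence every $k\le r^c$ is at most $s$, and $2r/s\le r^{1-c}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The ratios lie in $[1/k,1]$ by~\eqref{eq:trivial}. For a simplex $\Delta_j$ of dimension $j\ge1$ and any polytope $Q$ we have $\xc(Q\times\Delta_j)=\xc(Q)+j+1$ \cite[Corollary~2.4]{gps}. Take $P$ as in Theorem~\ref{thm:main}, with $r=\xc(P)$ large. The ratio for $P\times\Delta_j$ is
\[
 \frac{\xc(P^k)+k(j+1)}{k(r+j+1)}=1-\frac{kr-\xc(P^k)}{k(r+j+1)} .
\]
For $j=1$ it equals $1/k+o(1)$ as $r\to\infty$. As $j$ grows, it increases to one in steps of at most $1/r$. This proves density. The statement about the infima follows from the case $k=2$ and~\eqref{eq:trivial}.
\end{proof}

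\paragraph{The asymptotic cost.}
Liu \cite{liu} considers $\xc^\infty(P)=\lim_k\xc(P^k)/k$ and obtains an example with $\xc^\infty(P)\le\frac{79}{80}\xc(P)$. By subadditivity the limit is an infimum, so our polytopes satisfy
\[
 \xc^\infty(P)\le\xc(P^s)/s\le2r/s\le\xc(P)^{1-c}.
\]
The cost per copy can thus be polynomially smaller than the cost of one copy.

\paragraph{Free sums.}
Polarity preserves extension complexity and exchanges products with free sums. Therefore Theorem~\ref{thm:main} and Corollary~\ref{cor:range} also hold for the free sum of $k$ copies of a polytope.

\paragraph{Rectangle coverings.}
The lower bound for the $24$-dimensional example of \cite{liu} has to use the sizes of the entries of the slack matrix. Ours uses only their supports. Write each coordinate $x(p)$ as a nonnegative combination of facet slacks. Given a rectangle cover of the support of the slack matrix of $P$, associate with each rectangle the rows $p$ whose combination involves one of its facets. These sets form a separating family. Hence Theorem~\ref{thm:main} remains true with the rectangle covering number in place of $\xc$.

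\subsection{Open questions}
Our polytopes have very large dimension, and we have not controlled the size of their coefficients. The argument therefore does not decide whether additivity holds for polygons, for $0/1$ polytopes, or for matroid base polytopes; see \cite{gps,liu}. We also do not know the largest exponent $c$ for which $\xc(P)^c$ copies can cost $(1+o(1))\xc(P)$. Finally, are there polytopes of growing extension complexity with $\xc^\infty(P)=\xc(P)^{o(1)}$?

\end{document}
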